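\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\otp}{otp}

\begin{document}

\title{There may be a $\Delta$-set and no $Q$-set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the existence of a $\Delta$-set of reals does not imply
the existence of a $Q$-set. In our model every normal Moore space
which is separable or of cardinality $\aleph_1$ is metrizable, while
some separable, countably paracompact Moore space of cardinality
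$\aleph_1$ is not. This answers the separable case, and the case of
cardinality $\aleph_1$, of the question whether a countably
paracompact non-metrizable Moore space yields a normal one.
\end{abstract}

\maketitle

\section*{Introduction}

An uncountable set $X$ of reals is a \emph{$Q$-set} if all its subsets
are relative $G_\delta$-sets. It is a \emph{$\Delta$-set} if for every
decreasing sequence $\langle A_n : n\in\omega\rangle$ of subsets of
$X$ with empty intersection there is a decreasing sequence of
relatively open sets $U_n\supseteq A_n$ with empty intersection. Every
$Q$-set is a $\Delta$-set. Sets of both kinds exist under $MA+\neg CH$,
and neither kind exists under $CH$.

Both notions belong to the metrization theory of Moore spaces. By Bing
\cite{Bi} and Heath \cite{He}, there is a $Q$-set if and only if some
separable normal Moore space is not metrizable. The $\Delta$-sets,
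which are due to Reed and van Douwen (see \cite{Re}), play the same
role for countably paracompact spaces \cite{Pr}. More recently they
have reappeared in $C_p$-theory \cite{KL,LS}.

The main theorems that separate closed sets in normal spaces have all
turned out to have countably paracompact counterparts. For separable
spaces compare \cite{Jo} with \cite{Fl2}, for $V=L$ compare \cite{Fl1}
with \cite{Wat}, and for the product measure extension axiom compare
\cite{Ny} with \cite{Bu}. Moreover, Wage \cite{Wag} showed how to turn
a normal non-metrizable Moore space into a countably paracompact one
which is not normal. This left the question, dating from the 1970s,
whether one can go back: does the existence of a countably paracompact
non-metrizable Moore space imply the existence of a normal one? For
separable spaces it reads:
\begin{quote}
\emph{If there is a $\Delta$-set, must there be a $Q$-set?}
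\end{quote}
The closest earlier result that we know is Knight's \cite{Kn}, that
consistently some $\Delta$-set is not a $Q$-set. That statement is
about one set and does not exclude other $Q$-sets. For ladder system
spaces, normality and its weakenings were distinguished in
\cite{BEGPS}. To our knowledge the question above has remained open.

We shall answer it in the negative. In our model there is a
$\Delta$-set, but every uncountable set of reals has a subset which is
not even relatively Borel. In addition, in every normal space of
character at most $\aleph_1$, each discrete family of closed sets whose
union has cardinality at most $\aleph_1$ can be separated by disjoint
open sets. No large cardinals are used. The model satisfies
$2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. We do not decide whether a
$\Delta$-set can exist when $2^{\aleph_0}<2^{\aleph_1}$, nor whether
one can exist when \emph{all} normal Moore spaces are metrizable.

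The guiding idea is taken from the work of Shelah and Str\"ungmann
\cite{ShSt} on Whitehead groups, which builds on \cite{Sh}. They force
one splitting property while refuting a very similar one. At each step
they face finitely many alternative conditions, and they choose a
single linear combination which suits all of them. At the end they
compare two generic filters which give different colors to the same
object. Here a single upper bound replaces the linear combination.
Being a $\Delta$-set only requires upper bounds for functions
$f:X\to\omega$, and we choose each bound so that it remains correct
when certain Cohen generic bits are switched. Two generic filters can
then differ in one bit and still produce the same Borel set.

The difficulty is to keep the number of alternatives finite through
$\aleph_2$ steps while some switches stay available. For this we use a
two-dimensional variant of Koszmider's forcing for strong chains
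\cite{Ko}, based on Todorcevic's function $\rho$ \cite{To}; the proof
of its chain condition follows the pattern of their arguments. The
individual steps of our iteration are variants of the almost disjoint
forcing of \cite{MS}. Applying normality to a generic partition is a
familiar device, see \cite{Ny,DTW}.

Our forcing terminology follows \cite{Ku}. In particular, $q\le p$
means that $q$ is the stronger condition.

\section{The Construction}

Let the ground model $V$ satisfy $GCH$ and $\square_{\omega_1}$; for
instance, let $V=L$. We first force a family of sets $D_\zeta$ which
say what bits may be switched at stage $\zeta$. Then we define an
iteration on which the switches act.

Fix a $\square_{\omega_1}$-sequence
$\langle C_\beta:\beta<\omega_2\rangle$ with $C_{\beta+1}=\{\beta\}$.
Todorcevic's function $\rho$ is given by $\rho(\alpha,\alpha)=0$ and,
for $\alpha<\beta<\omega_2$,
\[
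\rho(\alpha,\beta)=\max\bigl\{\otp(C_\beta\cap\alpha),\
\rho(\alpha,\min(C_\beta\setminus\alpha)),\
\rho(\xi,\alpha) : \xi\in C_\beta\cap[\Lambda,\alpha)\bigr\}.
\]
Here $\Lambda$ is the largest limit point of $C_\beta$ which is at most
$\alpha$, or $0$ if there is none. The values of $\rho$ are countable
ordinals. We use only the following facts from \cite[Chapter 7]{To},
where $\alpha<\beta<\gamma<\omega_2$.
\begin{enumerate}
\item[($\rho$1)]
$\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}$
and
$\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$.
\item[($\rho$2)] For $\nu<\omega_1$ the set
$\{\xi<\beta:\rho(\xi,\beta)\le\nu\}$ is countable.
\item[($\rho$3)] If $\beta$ is a limit point of $C_\gamma$, then
$\rho(\alpha,\beta)=\rho(\alpha,\gamma)$.
\item[($\rho$4)] If $\beta$ is a limit ordinal, then
$\rho(\xi,\beta)\le\rho(\xi,\gamma)$ for all sufficiently large
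$\xi<\beta$.
\end{enumerate}

For $i<\omega_2$ we write
\[
\xi\prec_i\zeta \quad\text{if}\quad i<\xi<\zeta \ \text{ and }\
\rho(\xi,\zeta)<\rho(i,\xi).
\]
By ($\rho$1) the last inequality is equivalent to
$\rho(\xi,\zeta)<\rho(i,\zeta)$, and it implies
$\rho(i,\xi)=\rho(i,\zeta)$. Another application of ($\rho$1) shows
that $\prec_i$ is transitive.

\begin{definition}
The forcing $\D$ consists of all pairs $r=(a^r,t^r)$ such that
\begin{enumerate}
\item $a^r$ is a finite subset of $\omega_2$;
\item $t^r$ assigns to each $i\in a^r$ a set
$t^r(i)\subseteq a^r\setminus(i+1)$;
\item if $\xi\in a^r$ and $\xi\prec_i\zeta\in t^r(i)$, then
$\xi\in t^r(i)$.
\end{enumerate}
We let $s\le r$ if $a^s\supseteq a^r$ and
\begin{enumerate}
\item[(4)] $t^s(i)\cap a^r=t^r(i)$ for $i\in a^r$;
\item[(5)] $t^s(i)\cap a^r$ is an initial segment of
$a^r\setminus(i+1)$ for $i\in a^s\setminus a^r$.
\end{enumerate}
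\end{definition}

\begin{example}\label{extend}
The following two operations will be used repeatedly.
\begin{enumerate}
\item Let $r\in\D$ and $j\notin a^r$. Put $a^s=a^r\cup\{j\}$ and
$t^s(j)=a^r\setminus(j+1)$. For $i\in a^r$ obtain $t^s(i)$ by adding
$j$ to $t^r(i)$ exactly if $j\prec_i\zeta$ for some $\zeta\in t^r(i)$.
By transitivity $s$ is a condition, and $s\le r$.
\item If $s\le r$ and $a^r\subseteq b\subseteq a^s$, then the
restriction $(b,\langle t^s(i)\cap b:i\in b\rangle)$ of $s$ to $b$ is
again a condition below $r$.
\end{enumerate}
\end{example}

\begin{lemma}\label{ccc}
The forcing $\D$ satisfies the countable chain condition.
\end{lemma}

\begin{proof}
Let $r_\nu$ $(\nu<\omega_1)$ be conditions. After thinning out, their
domains form a $\Delta$-system with root $a^*$, their restrictions to
$a^*$ coincide, and
$a^{r_\nu}\setminus a^*=\{\xi^k_\nu:k<n\}$, where each sequence
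$\langle\xi^k_\nu:\nu<\omega_1\rangle$ is strictly increasing. Let
$\gamma_k$ be the supremum of this sequence.

Take a countable $M\prec H(\omega_3)$ containing all these objects and
the $\square_{\omega_1}$-sequence. Put $\delta=M\cap\omega_1$ and
$q=r_\delta$. Then $a^q\cap M=a^*$. The ordinal
\[
\beta_k=\sup(M\cap\gamma_k)=\sup\{\xi^k_\nu:\nu<\delta\}
\]
is a limit point of $C_{\gamma_k}$. If $\nu<\delta$ is large enough,
then for every $k<n$ the ordinals $\xi=\xi^k_\nu$ and
$\gamma=\gamma_k$ satisfy:
\begin{enumerate}
\item[(a)] $a^*\cap[\xi,\gamma)=\emptyset$, and $\rho(\xi,\gamma)$
exceeds all values of $\rho$ on $a^*\cup\{\gamma_l:l<n\}$;
\item[(b)] $\rho(\xi,\gamma)\le\rho(\xi,\eta)$ for all
$\eta\in a^q\setminus a^*$ with $\eta>\xi$.
\end{enumerate}
Indeed, (a) follows from ($\rho$2) and elementarity. In (b), an
ordinal $\eta<\beta_k$ eventually lies below $\xi^k_\nu$, and for
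$\eta\ge\beta_k$ we apply ($\rho$3) and ($\rho$4). Fix such a $\nu$
and let $p=r_\nu\in M$.

From (a) and ($\rho$1) we get, for $\xi$ and $\gamma$ as above and
$\tau\in a^*$,
\begin{equation}\label{root}
\rho(\xi,\tau)=\rho(\xi,\gamma)\ \text{ if }\tau>\xi,\qquad
\rho(\tau,\xi)\le\rho(\xi,\gamma)\ \text{ if }\tau<\xi .
\end{equation}
The values of $\rho$ on $M$ are less than $\delta$. By ($\rho$2), on
the other hand,
\begin{equation}\label{outside}
\rho(\eta,\chi)\ge\delta\quad\text{whenever }\eta<\chi,\
\eta\notin M,\ \chi\in M .
\end{equation}
We draw five conclusions, in which $\xi\in a^p\setminus a^*$ and
$\eta\in a^q\setminus a^*$.
\begin{enumerate}
\item[(i)] If $i\in a^p$, then $\eta\prec_i\xi$ fails. This follows
from (\ref{outside}), since $\rho(i,\xi)<\delta$.
\item[(ii)] If $i\in a^*$, then $\xi\prec_i\eta$ fails, by (b) and
(\ref{root}).
\item[(iii)] If $\xi\prec_i\eta<\tau\in a^*$, then $\xi\prec_i\tau$.
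Indeed, (b) and (\ref{root}) give $\rho(\xi,\tau)\le\rho(\xi,\eta)$.
\item[(iv)] If $i\in a^p\setminus a^*$, then $a^*\setminus(i+1)$ is a
$\prec_i$-chain, by (a) and (\ref{root}).
\item[(v)] If $i\in a^q\setminus a^*$, then $a^p\setminus(i+1)$ is a
$\prec_i$-chain, by (\ref{outside}).
\end{enumerate}

We now define a common extension $(a^p\cup a^q,t)$ of $p$ and $q$,
distinguishing three cases.

If $i\in a^*$, let $t(i)=t^p(i)\cup t^q(i)$. This set is closed
downwards under $\prec_i$ by (i) and (ii).

If $i\in a^p\setminus a^*$, let
\[
t(i)=t^p(i)\cup\{\eta\in a^q\setminus a^* :
i<\eta<\tau\text{ for some }\tau\in t^p(i)\cap a^*\}.
\]
By (iv), $t(i)\cap a^q$ is an initial segment of $a^q\setminus(i+1)$.
Downward closure is therefore clear for pairs inside $a^p$ and for
pairs inside $a^q$. For the remaining pairs it follows from (i) and
(iii).

If $i\in a^q\setminus a^*$, let $t(i)$ be the downward closure of
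$t^q(i)$ under $\prec_i$ in $a^p\cup a^q$. Then
$t(i)\cap a^q=t^q(i)$, and $t(i)\cap a^p$ is an initial segment of
$a^p\setminus(i+1)$ by (v).

Hence $p$ and $q$ are compatible.
\end{proof}

Let $\D_\zeta=\{r\in\D:a^r\subseteq\zeta\}$, and let $\Gamma$ be the
set of those $\zeta<\omega_2$ for which $\D_\zeta$ is a complete
subforcing of $\D$. This set is unbounded. To see it, use $CH$ to find
$M\prec H(\omega_3)$ of size $\aleph_1$ which contains $\D$ and is
closed under countable sequences, and let $\zeta=M\cap\omega_2$. Every
maximal antichain of $\D_\zeta=\D\cap M$ is countable, so it belongs
to $M$, and by elementarity it is maximal in $\D$.

Let $H$ be $\D$-generic over $V$ and put $H_\zeta=H\cap\D_\zeta$. By
Lemma \ref{ccc}, cardinals are preserved and $2^{\aleph_1}=\aleph_2$
in $V[H]$. Moreover, every subset of $V$ of size at most $\aleph_1$ in
$V[H]$ lies in $V[H_\zeta]$ for all large $\zeta\in\Gamma$. For
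$\zeta<\omega_2$ define
\[
D_\zeta=\{i<\zeta : \zeta\in t^r(i)\text{ for some }r\in H
\text{ with }i\in a^r\}.
\]

\begin{lemma}\label{sets}
The sets $D_\zeta$ have the following properties.
\begin{enumerate}
\item If $\xi<\zeta$, then $(D_\zeta\cap\xi)\setminus D_\xi$ is finite.
\item If $Z\in V$ is an infinite subset of $\zeta$, then
$D_\zeta\cap Z$ is infinite.
\item Let $\zeta\in\Gamma$, and let
$\sigma:[\zeta]^{<\omega}\to[\zeta]^{<\omega}$ belong to $V[H_\zeta]$.
Then there is a finite $d\subseteq D_\zeta$ such that every
$i\in D_\zeta\setminus d$ satisfies
\[
i\notin\sigma(d)\quad\text{and}\quad i\in D_\xi\ \text{ for all }
\xi\in\sigma(d)\text{ with }\xi>i .
\]
\end{enumerate}
\end{lemma}

\proof
By the definition of the order, a condition $r$ with $\xi,\zeta\in a^r$
and $\xi<\zeta$ forces
\begin{equation}\label{almost}
(D_\zeta\cap\xi)\setminus D_\xi\subseteq a^r .
\end{equation}
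This gives (1). For (2), given $r$ with $\zeta\in a^r$, apply Example
\ref{extend}(1) to some $j\in Z\setminus a^r$. The resulting condition
puts $j$ into $D_\zeta$.

For (3) let $\dot\sigma$ be a $\D_\zeta$-name for such a function and
let $r$ be any condition with $\zeta\in a^r$. Put
$d=\{i\in a^r:\zeta\in t^r(i)\}$. Since $\zeta\in\Gamma$, there is
$q\in\D_\zeta$ which is compatible with $r$ and forces
$\dot\sigma(d)=b$ for some $b\subseteq a^q$. By Example
\ref{extend}(2), $q$ and $r$ have a common extension with domain
$a^q\cup a^r$. In this extension replace $t(i)$ by $t(i)\cap\zeta$ for
every $i\in a^q\setminus a^r$. The result $s$ is still a condition
below $q$ and $r$, and it forces $D_\zeta\cap a^s=d$. As
$b\cup\{\zeta\}\subseteq a^s$, it follows from (\ref{almost}) that $s$
forces $d$ to be as required.
\qed\medskip

We now work in $V[H]$. Let $X=2^\omega\cap V$, a set of cardinality
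$\aleph_1$; it will become our $\Delta$-set. The finite subsets of
$\omega_2$ form an abelian group under symmetric difference, which we
denote by $+$.

\begin{definition}
An \emph{entry at} $\xi<\omega_2$ is a tuple of one of the forms
\[
(\xi,\varepsilon),\qquad (\xi,u,n,x),\qquad (\xi,u,n,w).
\]
Here $\varepsilon\in2$, and in the last two forms $\xi\in\Gamma$, $u$
is a finite subset of $\xi\setminus D_\xi$, $n\in\omega$, $x\in X$ and
$w\in2^{<\omega}$. For a finite $e\subseteq\omega_2$ the
\emph{switch} $\pi_e$ acts on entries as follows. It replaces
$(\xi,\varepsilon)$ by $(\xi,1-\varepsilon)$ if $\xi\in e$ and fixes it
otherwise. In the other entries at $\xi$ it replaces $u$ by
$u+((e\cap\xi)\setminus D_\xi)$.
\end{definition}

Clearly $\pi_e\circ\pi_{e'}=\pi_{e+e'}$. We write $\pi_i$ for
$\pi_{\{i\}}$. The entry $(\xi,\varepsilon)$ will say that the $\xi$th
generic bit is $\varepsilon$. The other two kinds describe closed sets
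$K^{\xi,u}_n\subseteq2^\omega$: they say, respectively, that $x$
belongs to this set and that no extension of $w$ does. Only $u=\emptyset$
is needed to make $X$ a $\Delta$-set. The other copies are there so
that every switch acts.

We also need a bookkeeping device. The names that we want to list are
coded by sets of at most $\aleph_1$ triples $(p,x,n)$, where $p$ is a
finite set of entries, $x\in X$ and $n\in\omega$. All such triples lie
in a fixed set in $V$ of size $\aleph_2$. Since
$\aleph_2^{\aleph_1}=\aleph_2$, we may fix in $V$ a sequence of
$\D_\xi$-names $\dot\tau_\xi$ $(\xi\in\Gamma)$ such that every set of
this kind in $V[H]$ equals $\dot\tau_\xi[H_\xi]$ for unboundedly many
$\xi$.

\begin{definition}
By recursion on $\zeta\le\omega_2$ we define a forcing $\PP_\zeta$,
ordered by reverse inclusion. Its conditions are the finite sets $p$ of
entries at ordinals less than $\zeta$ such that
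\begin{enumerate}
\item[(P1)] $p$ does not contain both $(\xi,0)$ and $(\xi,1)$;
\item[(P2)] $p$ does not contain both $(\xi,u,n,x)$ and $(\xi,u,n,w)$
with $w\subseteq x$;
\item[(P3)] if $(\xi,u,n,x)\in p$, then $p\rest\xi\in\PP_\xi$ and
\[
p\rest\xi\Vdash(\pi_{u+e}\dot f_\xi)(x)\le n
\quad\text{for every finite }e\subseteq D_\xi .
\]
\end{enumerate}
Here $p\rest\xi$ consists of the entries of $p$ at ordinals less than
$\xi$. For $\xi\in\Gamma$, we let $\dot f_\xi$ be the $\PP_\xi$-name for
a function $X\to\omega$ coded by $\dot\tau_\xi[H_\xi]$ if this set codes
such a name, and a name for the zero function otherwise. Put
$\PP=\PP_{\omega_2}$.
\end{definition}

Part (1) of the next lemma is proved along with the recursion. It
allows us to apply switches to names, as we did in (P3).

\begin{lemma}\label{basic}
Let $\zeta\le\omega_2$.
\begin{enumerate}
\item Each $\pi_e$ is an automorphism of $\PP_\zeta$. It is the
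identity if $e\cap\zeta=\emptyset$.
\item $\PP_\zeta$ is a complete subforcing of $\PP$ and satisfies the
countable chain condition.
\item If $\zeta\in\Gamma$, then $\PP_\zeta$, the action of the switches
on it, and $\dot f_\zeta$ belong to $V[H_\zeta]$.
\item If $\zeta<\omega_2$ and $p\in\PP_\zeta$, then $\pi_ip=p$ for all
but finitely many $i\in D_\zeta$.
\end{enumerate}
\end{lemma}

\proof
(1) Switches preserve (P1) and (P2). Let $(\xi,u,n,x)\in p$ and let
$v\subseteq\omega_2$ be finite. Write $v\cap\xi=v_0+v_1$ with
$v_0\cap D_\xi=\emptyset$ and $v_1\subseteq D_\xi$. The corresponding
entry of $\pi_vp$ is $(\xi,u+v_0,n,x)$. Applying the automorphism
$\pi_v$ of $\PP_\xi$ to (P3), we get
\[
(\pi_vp)\rest\xi\Vdash(\pi_{u+v_0+v_1+e}\dot f_\xi)(x)\le n
\]
for all finite $e\subseteq D_\xi$. As $v_1+e$ ranges over all finite
subsets of $D_\xi$, this is (P3) for $\pi_vp$. The second assertion is
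clear from the definition of $\pi_e$.

(2) By induction on $\xi$, a union of two conditions is a condition as
soon as it satisfies (P1) and (P2). In particular, if $p\in\PP$ and
$q\le p\rest\zeta$ in $\PP_\zeta$, then $p\cup q\in\PP$. This gives the
first assertion.

Call $\xi$ the \emph{slot} of $(\xi,\varepsilon)$, and $(\xi,u)$ the
slot of an entry of the other two forms. Given uncountably many
conditions, we may assume that their sets of slots form a
$\Delta$-system. We may also assume that, in the slots of the root,
they have the same entries $(\xi,\varepsilon)$ and $(\xi,u,n,w)$. Then
the union of any two of them satisfies (P1) and (P2).

(3) The recursion up to $\zeta$ uses only $H_\zeta$ and parameters from
$V$, and it is absolute.

(4) The switch $\pi_i$ fixes $p$ provided that $p$ has no entry at $i$
and that $i\in D_\xi$ for every $\xi>i$ at which $p$ has an entry. Now
apply Lemma \ref{sets}(1).
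\qed\medskip

Condition (P3) involves infinitely many switches. The next proposition
shows that they produce only finitely many alternatives.

\begin{proposition}\label{finite}
Let $\zeta\in\Gamma$ and let $\dot k\in V[H_\zeta]$ be a
$\PP_\zeta$-name for an ordinal. For every $p\in\PP_\zeta$ there are
$q\le p$ in $\PP_\zeta$ and a finite set $\Phi$ of ordinals such that
\[
q\Vdash\pi_e\dot k\in\Phi\quad\text{for every finite }
e\subseteq D_\zeta .
\]
\end{proposition}

\proof
Work in $V[H_\zeta]$. For each finite $d\subseteq\zeta$ choose
$p_d\le p$ which decides $\pi_e\dot k$ for all $e\subseteq d$. Let
$\sigma(d)$ be the set of ordinals at which $p_d$ has an entry.

Returning to $V[H]$, take $d$ as in Lemma \ref{sets}(3). Let $q=p_d$
and let $\Phi$ be the set of values that $q$ gives to the names
$\pi_e\dot k$ $(e\subseteq d)$. Suppose that $e\subseteq D_\zeta$ is
finite. By the choice of $d$ we have $\pi_iq=q$ for every
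$i\in e\setminus d$. Applying $\pi_{e\setminus d}$ to the relation
$q\Vdash\pi_{e\cap d}\dot k\in\Phi$ therefore gives
$q\Vdash\pi_e\dot k\in\Phi$.
\qed

\section{The Consistency Result}

Let $G$ be $\PP$-generic over $V[H]$, and put $W=V[H][G]$ and
$G_\zeta=G\cap\PP_\zeta$. Define $c:\omega_2\to2$ by letting
$c(i)=\varepsilon$ if $(i,\varepsilon)\in\bigcup G$. Both forcings have
the countable chain condition and size $\aleph_2$, and $c$ codes
$\aleph_2$ Cohen reals. Hence $W$ has the same cardinals as $V$ and
satisfies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.

We record two observations. First, consider a function in $W$ from a
ground model set of size at most $\aleph_1$ to the ordinals. It has a
name made up of at most $\aleph_1$ countable antichains. For all large
$\zeta\in\Gamma$ this name is a $\PP_\zeta$-name and lies in
$V[H_\zeta]$. In particular, every $f:X\to\omega$ in $W$ is of the form
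$\dot f_\xi[G_\xi]$.

Second, if $\eta\le i<\zeta$, then $\pi_i[G_\zeta]$ is
$\PP_\zeta$-generic over $V[H]$. It interprets every $\PP_\eta$-name as
$G_\zeta$ does, and its sequence of bits differs from $c\rest\zeta$
exactly at $i$. For all names $\dot k$ and all $e$, the value of
$\dot k$ under $\pi_e[G_\zeta]$ is the value of $\pi_e\dot k$ under
$G_\zeta$.

\begin{lemma}\label{delta}
In $W$ the set $X$ is a $\Delta$-set.
\end{lemma}

\proof
Let $\langle A_n:n\in\omega\rangle$ be a decreasing sequence of subsets
of $X$ with empty intersection, and put $f(x)=\min\{n:x\notin A_n\}$.
Choose $\xi\in\Gamma$ with $f=\dot f_\xi[G_\xi]$. Let $K_n$ be the
closed set of all $y\in2^\omega$ which extend no $w$ with
$(\xi,\emptyset,n,w)\in\bigcup G$.

We claim that $X\subseteq\bigcup_nK_n$. Let $x\in X$ and $p\in\PP$. By
Proposition \ref{finite} there are $q\le p\rest\xi$ in $\PP_\xi$ and
$m\in\omega$ such that $q$ forces $(\pi_e\dot f_\xi)(x)\le m$ for all
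finite $e\subseteq D_\xi$. If $n\ge m$ does not occur in $p$, then
$p\cup q\cup\{(\xi,\emptyset,n,x)\}$ is a condition. By (P2) it forces
$x\in K_n$.

Next we claim that $f(x)>n$ implies $x\notin K_n$. Let $p$ be any
condition such that $p\rest\xi$ forces $\dot f_\xi(x)>n$. By (P3),
$(\xi,\emptyset,n,x)\notin p$. Hence for a long enough $w\subseteq x$
we can add $(\xi,\emptyset,n,w)$ to $p$, and the claim follows by
density.

The sets $U_n=X\setminus(K_0\cup\dots\cup K_n)$ are relatively open and
decreasing. Their intersection is empty by the first claim, and
$A_n\subseteq U_n$ by the second.
\qed

\begin{lemma}\label{borel}
In $W$ every uncountable set of reals has a subset which is not
relatively Borel.
\end{lemma}

\proof
Let $y_\alpha$ $(\alpha<\omega_1)$ be distinct elements of the given
set, and choose $\eta<\omega_2$ such that this sequence has a
$\PP_\eta$-name. We show that $\{y_\alpha:c(\eta+\alpha)=1\}$ is not
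relatively Borel. Otherwise there is a Borel set $B$ with
\begin{equation}\label{code}
y_\alpha\in B\iff c(\eta+\alpha)=1\qquad(\alpha<\omega_1).
\end{equation}
Take $\zeta\ge\eta+\omega_1$ such that a Borel code for $B$ has a
$\PP_\zeta$-name $\dot b$ made up of countably many conditions. Let
$p\in G_\zeta$ force (\ref{code}).

By Lemma \ref{sets}(2), $D_\zeta\cap[\eta,\eta+\omega_1)$ is
uncountable. By Lemma \ref{basic}(4) it therefore contains some
$i=\eta+\alpha$ such that $\pi_i$ fixes $p$ and all conditions
occurring in $\dot b$. The generic filters $G_\zeta$ and
$\pi_i[G_\zeta]$ both contain $p$. They give the same Borel code and
the same real $y_\alpha$, but opposite values to the $i$th bit. This
contradicts (\ref{code}).
\qed\medskip

The same comparison of two filters, combined with Proposition
\ref{finite}, applies to normal spaces in general.

\begin{lemma}\label{normal}
In $W$ let $T$ be a normal space of character at most $\aleph_1$. Let
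$\{F_\alpha:\alpha<\omega_1\}$ be a discrete family of closed subsets
of $T$ whose union has cardinality at most $\aleph_1$. Then there are
pairwise disjoint open sets $O_\alpha\supseteq F_\alpha$.
\end{lemma}

\proof
We may assume that the union is not empty. Enumerate it as
$\{z_\gamma:\gamma<\omega_1\}$, with repetitions if necessary, and
define $\ell:\omega_1\to\omega_1$ by $z_\gamma\in F_{\ell(\gamma)}$.
Let $\{U(\gamma,\nu):\nu<\omega_1\}$ be a base of open neighborhoods of
$z_\gamma$, and put
\[
R=\{(\gamma,\nu,\gamma',\nu') :
U(\gamma,\nu)\cap U(\gamma',\nu')=\emptyset\}.
\]
Choose $\eta<\omega_2$ such that $\ell$ and $R$ have $\PP_\eta$-names,
and let $i(\alpha,n)=\eta+\omega\cdot\alpha+n$.

For each $n\in\omega$ the bits $c(i(\alpha,n))$ divide the family into
two parts, whose unions are disjoint closed sets. By normality there
are functions $g_n:\omega_1\to\omega_1$ such that, for all $n$,
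$\gamma$ and $\gamma'$,
\begin{equation}\label{sep}
c(i(\ell(\gamma),n))\ne c(i(\ell(\gamma'),n))\ \Longrightarrow\
(\gamma,g_n(\gamma),\gamma',g_n(\gamma'))\in R .
\end{equation}
Take $\zeta\in\Gamma$ with $\zeta\ge\eta+\omega_1$ such that
$\langle g_n:n\in\omega\rangle$ has a $\PP_\zeta$-name
$\langle\dot g_n:n\in\omega\rangle$ in $V[H_\zeta]$. Let $p\in G_\zeta$
force (\ref{sep}).

By Lemmas \ref{sets}(2) and \ref{basic}(4), for every $\alpha$ there is
$n(\alpha)\in\omega$ such that $i(\alpha,n(\alpha))$ belongs to
$D_\zeta$ and the corresponding switch fixes $p$. Let $\Phi(\gamma)$ be
the set of all values of the names $\dot g_n(\gamma)$, for
$n\le n(\ell(\gamma))$, under the filters $\pi_e[G_\zeta]$ with
$e\subseteq D_\zeta$ finite. By Proposition \ref{finite} and
genericity, $\Phi(\gamma)$ is finite. Hence
\[
N(\gamma)=\bigcap\{U(\gamma,\nu):\nu\in\Phi(\gamma)\}
\]
is an open neighborhood of $z_\gamma$.

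Suppose that $\alpha=\ell(\gamma)$ and $\alpha'=\ell(\gamma')$ are
distinct. By symmetry we may assume $n(\alpha)\le n(\alpha')$. Put
$n=n(\alpha)$ and $i=i(\alpha,n)$. The filters $G_\zeta$ and
$\pi_i[G_\zeta]$ both contain $p$, and they give the same $\ell$ and
the same $R$. One of them assigns different bits to $i(\alpha,n)$ and
$i(\alpha',n)$. Applying (\ref{sep}) to that filter we obtain
$\nu\in\Phi(\gamma)$ and $\nu'\in\Phi(\gamma')$ with
$(\gamma,\nu,\gamma',\nu')\in R$. Thus
$N(\gamma)\cap N(\gamma')=\emptyset$, and the sets
$O_\alpha=\bigcup\{N(\gamma):\ell(\gamma)=\alpha\}$ are as required.
\qed\medskip

Together, the three lemmas give our main result.

\begin{theorem}\label{main}
If $ZFC$ is consistent, then it has a model in which
$2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ and the following hold.
\begin{enumerate}
\item There is a $\Delta$-set.
\item Every uncountable set of reals has a subset which is not
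relatively Borel. In particular, there is no $Q$-set.
\item In every normal space of character at most $\aleph_1$, every
discrete family of closed sets whose union has cardinality at most
$\aleph_1$ can be separated by disjoint open sets.
\end{enumerate}
\end{theorem}

\proof
Start with $V=L$ and form $W$. Then apply Lemmas \ref{delta},
\ref{borel} and \ref{normal}.
\qed\medskip

To pass to Moore spaces we use the Cantor tree over $X$. The next lemma
is known in substance (compare \cite{Pr,Re}); we include the short
proof. Let $T_X=2^{<\omega}\cup X$, where the points of $2^{<\omega}$
are isolated and the basic neighborhoods of $x\in X$ are the sets
$B(x,m)=\{x\}\cup\{x\rest k:k\ge m\}$.

\begin{lemma}\label{tree}
If $X\subseteq2^\omega$ is a $\Delta$-set, then $T_X$ is a separable,
locally compact, countably paracompact Moore space which is not
metrizable.
\end{lemma}

\proof
The space is Hausdorff, locally compact and separable. The covers
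$\{B(x,m):x\in X\}\cup\{\{w\}:w\in2^{<\omega}\}$ $(m\in\omega)$ form a
development. Since $X$ is an uncountable closed discrete subset, $T_X$
is not metrizable.

Let $\{O_n:n\in\omega\}$ be an open cover, and for $x\in X$ let $f(x)$
be the least $n$ with $x\in O_n$. Choose a decreasing sequence of sets
$U_n\supseteq\{x:f(x)\ge n\}$ with empty intersection which are open in
$X$ as a subspace of $2^\omega$. If $f(x)=n$, pick $m(x)\ge n$ such that
$B(x,m(x))\subseteq O_n$ and every $y\in X$ extending $x\rest m(x)$ lies
in $U_n$. Put
\[
V_n=\bigcup\{B(x,m(x)):f(x)=n\}.
\]
If $y\in X$ and $B(y,0)$ meets $V_n$, then $y\in U_n$. If
$w\in2^{<\omega}\cap V_n$, then $n$ is at most the length of $w$. So the
sets $V_n$ form a locally finite family which covers $X$. Adding the
singletons of the uncovered points gives a locally finite open
refinement of the cover.
\qed

\begin{corollary}
It is consistent with $ZFC$ that every normal Moore space which is
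separable or of cardinality at most $\aleph_1$ is metrizable, while
there is a separable, locally compact, countably paracompact Moore
space of cardinality $\aleph_1$ which is not metrizable.
\end{corollary}

\proof
We argue in $W$. The required space is $T_X$, by Lemmas \ref{delta} and
\ref{tree}. Let $T$ be a normal Moore space; it is first countable, so
Theorem \ref{main}(3) applies to it. If $|T|\le\aleph_1$, then $T$ is
collectionwise normal, and collectionwise normal Moore spaces are
metrizable \cite{Bi}. If $T$ is separable, then it has no uncountable
closed discrete subset, since such a subset would give $\aleph_1$
disjoint non-empty open sets. A Moore space without uncountable closed
discrete subsets is metrizable \cite{Jo}.
\qed

\end{document}
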